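\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ed}{\operatorname{eff.dim}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The complexity of effective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of computing the effective dimension of a finite
semigroup, that is, the least dimension of an injective linear representation.
We prove the conjecture of Mazorchuk and Steinberg that over $\mathbb{C}$ this
problem is NP-hard for $3$-nilpotent semigroups. In fact, over any infinite
field it is NP-hard to distinguish dimension $4$ from dimension larger than
any given constant. We show that embeddability of a $3$-nilpotent semigroup
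into $4\times4$ matrices, or of a band into $3\times3$ matrices, is polynomial
time equivalent to Hilbert's tenth problem over the same field. Combined with
the recently announced negative solution of the latter problem over
$\mathbb{Q}$, this shows that effective dimension over $\mathbb{Q}$ is not
computable. We also prove that computing effective dimension is NP-hard over
every finite field.
\end{abstract}

\maketitle

\section{Introduction and overview of the results}\label{s1}

The {\em effective dimension} $\ed_{\Bbbk}(S)$ of a finite semigroup $S$ over a
field $\Bbbk$ is the least $d$ for which $S$ embeds into the multiplicative
semigroup of $d\times d$ matrices over $\Bbbk$. It has been computed or
estimated for many families of semigroups, see for instance
\cite{KR,MS1,MS2,Fo,EJK}. The general theory was developed by Mazorchuk and
Steinberg in \cite{MS2}. They observed that effective dimension is computable
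over algebraically closed and over real closed fields, and raised two
algorithmic problems. They conjectured that computing the effective dimension
over $\mathbb{C}$ of a $3$-nilpotent semigroup is NP-hard, and they left open
whether effective dimension over $\mathbb{Q}$ is computable at all.

We approach both problems through one construction. For a finite system $\Phi$
of polynomial equations with integer coefficients, let $\delta_{\Bbbk}(\Phi)$ be
the least degree of a finite extension of $\Bbbk$ in which $\Phi$ has a
solution, or $\infty$ if there is no such extension. Fix a characteristic and
an integer $D$. From $\Phi$ we build, in polynomial time, a $3$-nilpotent
semigroup $N$ and a band $B$ with the following property. Over every infinite
field $\Bbbk$ of the chosen characteristic,
\begin{displaymath}
\ed_{\Bbbk}(N)=\delta_{\Bbbk}(\Phi)+3\quad\text{and}\quad
\ed_{\Bbbk}(B)=\delta_{\Bbbk}(\Phi)+2
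\end{displaymath}
if $\delta_{\Bbbk}(\Phi)\leq D$, while otherwise the two dimensions exceed $D+3$
and $D+2$, respectively. This proves the conjecture and also rules out
polynomial time approximation within any constant factor, unless
$\mathrm{P}=\mathrm{NP}$. It further shows that effective dimension over
$\mathbb{Q}$ is computable if and only if Hilbert's tenth problem over
$\mathbb{Q}$ is decidable. According to the recent preprint \cite{OAI}, see also
\cite{BB}, that problem is undecidable. Only the second assertion of
Corollary~\ref{corQ} depends on this preprint.

The closest earlier results concern matroids and matrices. Realization problems
for matroids encode arbitrary polynomial equations, see \cite{Mn,St}. Completing
a partially given matrix to one of rank three is NP-hard by \cite{Pe}, and is
equivalent to solving polynomial equations by \cite{Sh}. Large hardness gaps for
the least rank in a space of matrices are obtained in \cite{GRT} by means of
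moment matrices. Semigroups present a difficulty of their own. A multiplication
table has no blank entries and no numerical entries. It only says which products
are equal, and an injective representation must respect all the equalities and
all the inequalities. A reduction therefore has to predict every coincidence
among the products without knowing a solution of $\Phi$.

Section~\ref{s2} translates effective dimension into the rank of a table of
symbols. In Section~\ref{s3} we deal with the difficulty just described: we
rewrite $\Phi$ so that the relations among any bounded number of unknowns can be
computed in advance. In Section~\ref{s4} we form the table of values $ax+b$ for
short expressions $a,b,x$ in the new unknowns. We show that a low rank
evaluation of this table produces a solution of $\Phi$ of low degree, and deduce
the main result, Theorem~\ref{main}. Section~\ref{s5} contains the algorithmic
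consequences. There we also show that over $\mathbb{C}$ dimension two can be
recognized in polynomial time, so that hardness begins exactly in dimension
three, and we treat finite fields by a separate argument.

\section{Tables and their semigroups}\label{s2}

\subsection{Conventions}\label{s2.1}

Semigroups are finite and, as inputs to algorithms, are given by their
multiplication tables. Maps are composed from right to left. A representation is
{\em effective} if it is injective. A semigroup is {\em $3$-nilpotent} if it has
a zero and all products of three elements are zero. A {\em band} is a semigroup
consisting of idempotents. In this section $\Bbbk$ is an infinite field.

\subsection{$3$-nilpotent semigroups}\label{s2.2}

For these semigroups, effective dimension is given by a rank minimization
problem.

\begin{proposition}\label{nil}
Let $S$ be $3$-nilpotent with $S^2\neq\{0\}$. Then $\ed_{\Bbbk}(S)-2$ is the
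least rank of a matrix $(\varphi(xy))_{x,y\in S}$, where
$\varphi\colon S\to\Bbbk$ is injective and $\varphi(0)=0$.
\end{proposition}

\begin{proof}
Let $\rho$ be an effective representation on a space $V$ of dimension $d$.
Replacing $\rho(x)$ by $\rho(x)-\rho(0)$, we may assume that $0$ acts as zero.
For $x\neq y$ the expression $\eta(xv)-\eta(yv)$ is a non-zero polynomial in
$(\eta,v)\in V^*\times V$. As $\Bbbk$ is infinite, we can choose $\eta$ and $v$
so that $\varphi(x):=\eta(xv)$ is injective. The vectors $yv$ lie in the
subspace $SV$ spanned by the images of all elements of $S$, and the functionals
$\eta\circ x$ vanish on $S^2V$. Hence the rank of $(\varphi(xy))$ is at most
$\dim SV/S^2V$. This is at most $d-2$, since $SV\neq V$ and $S^2V\neq 0$.

Conversely, suppose that $(\varphi(xy))$ has rank $r$. Write
$\varphi(xy)=\eta_xv_y$ with rows $\eta_x$ and columns $v_y$ of length $r$. Both
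families span, so $\eta_x=0$ and $v_x=0$ for $x\in S^2$. It follows that
\begin{displaymath}
x\mapsto\begin{pmatrix}0&\eta_x&\varphi(x)\\0&0&v_x\\0&0&0\end{pmatrix}
\end{displaymath}
is a representation of dimension $r+2$. It is effective because $\varphi$ is
injective.
\end{proof}

\subsection{Three semigroups attached to a table}\label{s2.3}

A {\em table} is a map $T\colon P\times A\to C$, where $P$, $A$ and $C$ are
disjoint non-empty finite sets of {\em rows}, {\em columns} and {\em symbols}.
We call $T$ {\em reduced} if no two rows are equal, no two columns are equal and
no column is constant. A map $\varphi\colon C\to\Bbbk$ turns $T$ into a matrix
$\varphi\circ T$. Let $\rk_{\Bbbk}(T)$ be the least rank of $\varphi\circ T$
over all injective $\varphi\colon C\to\Bbbk\setminus\{0\}$.

Define $N(T):=P\cup A\cup C\cup\{0\}$, where $pa=T(p,a)$ for $p\in P$, $a\in A$,
and all other products are zero. Define $N'(T)$ in the same way, but with
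$pa=ap=T(p,a)$. Both are $3$-nilpotent semigroups, and $N'(T)$ is commutative.
Proposition~\ref{nil} gives
\begin{equation}\label{eqN}
\ed_{\Bbbk}(N(T))=\rk_{\Bbbk}(T)+2,\qquad
\ed_{\Bbbk}(N'(T))=2\rk_{\Bbbk}(T)+2.
\end{equation}

For reduced $T$ we also define a semigroup $B(T):=P\cup A\cup C$ of
transformations of the set $A\cup C$. An element $z\in A\cup C$ stands for the
constant map with value $z$. An element $p\in P$ fixes $C$ pointwise and sends
$a\in A$ to $T(p,a)$. These maps are pairwise different, and
\begin{displaymath}
zx=z,\qquad pz=p(z),\qquad pp'=p'
\end{displaymath}
for $z\in A\cup C$, $x\in B(T)$ and $p,p'\in P$. In particular, $B(T)$ is a band.

\subsection{Upper and lower bounds}\label{s2.4}

An {\em affine realization} of $T$ over a field $K$ consists of an injective map
$\iota\colon C\to K$ and elements $x_p,\alpha_a,\beta_a\in K$ such that
\begin{displaymath}
\iota(T(p,a))=\alpha_ax_p+\beta_a\qquad\text{for all }p\in P,\ a\in A.
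\end{displaymath}

\begin{proposition}\label{upper}
Suppose that a reduced table $T$ has an affine realization over an extension $K$
of $\Bbbk$ of degree at most $m$. Then $\rk_{\Bbbk}(T)\leq m+1$ and
$\ed_{\Bbbk}(B(T))\leq m+2$.
\end{proposition}

\begin{proof}
As $\Bbbk$ is infinite, there are a $\Bbbk$-linear form $\lambda\colon K\to\Bbbk$
and $\gamma\in\Bbbk$ such that $\varphi:=\lambda\iota+\gamma$ is injective and
omits the value $0$. Put $b_a:=\lambda(\beta_a)+\gamma$. Then
$\varphi(T(p,a))=\lambda(\alpha_ax_p)+b_a$, which gives the first bound.

In the $\Bbbk$-space $K\times\Bbbk$ consider the points
$\overline{a}:=(\alpha_a,b_a)$ and $\overline{c}:=(0,\varphi(c))$, and the maps
$\overline{p}(u,b):=(0,\lambda(ux_p)+b)$. We have
$\overline{p}\,\overline{p'}=\overline{p'}$ and
$\overline{p}(\overline{z})=\overline{p(z)}$ for $z\in A\cup C$. The map
$z\mapsto\overline{z}$ is injective on $C$. If $\overline{a}=\overline{z}$, then
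$p(a)=p(z)$ for all $p$, and so $z=a$ because $T$ is reduced. Therefore, sending
$p$ to $\overline{p}$ and $z$ to the constant map with value $\overline{z}$
embeds $B(T)$ into the monoid of affine maps of $K\times\Bbbk$. This monoid has
an effective linear representation of dimension $[K:\Bbbk]+2$.
\end{proof}

For the lower bound we follow a single pair of elements which an effective
representation has to separate. This device goes back to a lemma of Bergman used
in \cite{KR} and \cite[Section~7]{MS1}.

\begin{proposition}\label{lower}
Let $T$ be reduced and let $c_0\neq c_1$ be symbols. If $B(T)$ has an effective
representation of dimension $d$ over $\Bbbk$, then there is a map
$\varphi\colon C\to\Bbbk$ such that $\varphi(c_0)\neq\varphi(c_1)$ and
$\varphi\circ T$ has rank at most $d-1$.
\end{proposition}

\begin{proof}
Choose a vector $v$ and a functional $\eta$ with $\eta(c_0v)\neq\eta(c_1v)$, and
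set $\varphi(c):=\eta(cv)$. Suppose that $\alpha c_0v+\beta c_1v=0$. Applying
$c_0$ and $c_1$ we get $(\alpha+\beta)c_0v=(\alpha+\beta)c_1v=0$. As
$c_0v\neq c_1v$, this forces first $\alpha+\beta=0$ and then $\alpha=\beta=0$.
Thus $c_0v$ and $c_1v$ span a plane. Since $pc_i=c_i$, all functionals
$\eta\circ p$, $p\in P$, agree on this plane, so they span a space of dimension
at most $d-1$. It remains to note that $\varphi(T(p,a))=(\eta\circ p)(av)$.
\end{proof}

\section{Masked systems of equations}\label{s3}

\subsection{Shares and grids}\label{s3.1}

Fix a prime field $\mathbb{F}$ and integers $t\geq 6$ and $\nu\geq 1$. Let $\Phi$
be a finite set of polynomials in $\mathbb{Z}[X_1,\dots,X_n]$. We assume that each
of them is written as a sum of at most three terms $\pm\mu$, with $\mu$ a
monomial of degree at most two. Any system is brought to this form in polynomial
time by introducing a new unknown for every intermediate result of its
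evaluation. This does not change the class of fields in which it is solvable.

We now hide the unknowns behind additive secret sharing, as in the private
circuits of \cite{ISW}, and spread each equation over a grid, in the manner of
\cite{Ts}. Replace each $X_i$ by a sum $X_{i,0}+X_{i,1}+\dots+X_{i,3t}$ of new
variables, called {\em shares}. After expanding, each $Q\in\Phi$ becomes a sum
$Q_1+\dots+Q_M$ of signed monomials of degree at most two in the shares. We add
zero summands so that $M$ is the same for all $Q$ and $M>t$.

For each $Q\in\Phi$ take a copy $\Gamma_Q$ of the square grid graph on
$\{1,\dots,M\}^2$. Orient its edges arbitrarily and attach a new variable to each
edge. For a vertex $v$ of $\Gamma_Q$, let $\partial_v$ be the sum of the variables
on the edges leaving $v$ minus the sum of those on the edges entering $v$. Put
\begin{displaymath}
E_v:=\begin{cases}\partial_v-Q_j,&\text{if } v=(j,j);\\
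\partial_v,&\text{otherwise}.\end{cases}
\end{displaymath}
Every edge variable cancels in the sum of these polynomials, so
\begin{equation}\label{eqsum}
\sum_{v\in\Gamma_Q}E_v=-Q\Big(\sum_jX_{1,j},\dots,\sum_jX_{n,j}\Big).
\end{equation}
Finally, take two more variables $\theta,\omega$ and put
$E_*:=\theta^{\nu}-1-\omega$.

Let $Y$ be the set consisting of the shares, the edge variables, $\theta$ and
$\omega$. The {\em masked system} $\Psi$ consists of $E_*$ and all $E_v$. By
\eqref{eqsum}, if $\Psi$ has a solution in some field, then so does $\Phi$.

\subsection{Local solutions}\label{s3.2}

A subset $W\subseteq Y$ is {\em small} if $|W|\leq t$. A diagonal vertex $(j,j)$ of
$\Gamma_Q$ is {\em $W$-free} if no edge in the $j$-th row or in the $j$-th column
of $\Gamma_Q$ has its variable in $W$. Each edge lies in exactly one row or column.
Hence, for small $W$, at most $t$ diagonal vertices in all grids together are not
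$W$-free, and every grid has a $W$-free vertex. Two $W$-free vertices $(i,i)$ and
$(j,j)$ of one grid are joined, via $(i,j)$, by a path having no variable in $W$.

Let $K$ be an infinite field containing $\mathbb{F}$. For small $W$, let
$\mathcal{X}_W\subseteq K^Y$ be the set of common zeros of $E_*$ and of all $E_v$
such that $v$ is not a $W$-free diagonal vertex. For a solution $\xi\in K^n$ of
$\Phi$, let $\mathcal{X}^{\xi}\subseteq K^Y$ be the set of those solutions of $\Psi$
in which the shares of $X_i$ sum to $\xi_i$ for every $i$.

Both sets are parametrized by affine spaces. For $\mathcal{X}_W$, choose in each
grid a spanning forest in which every tree contains exactly one $W$-free vertex,
its root. Working from the leaves to the roots, the equations express the forest
variables as integer polynomials of degree at most two in the shares and the
remaining edge variables. Also $\omega=\theta^{\nu}-1$. The shares, the remaining
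edge variables and $\theta$ are unconstrained. We call this the {\em standard
parametrization} of $\mathcal{X}_W$; its formulae do not depend on $K$. For
$\mathcal{X}^{\xi}$, eliminate one share of each $X_i$ and use one rooted spanning
tree in each grid. The equation at the root then holds by \eqref{eqsum}.

The next lemma says that a small set of coordinates carries no information about
$\xi$, or even about its existence.

\begin{lemma}\label{route}
Let $W\subseteq W'$ be small sets.
\begin{enumerate}[$($a$)$]
\item\label{route.1} The sets $\mathcal{X}_{W'}$ and $\mathcal{X}_W$ have the same
projection to $K^W$.
\item\label{route.2} If $\xi\in K^n$ is a solution of $\Phi$, then
$\mathcal{X}^{\xi}$ and $\mathcal{X}_W$ have the same projection to $K^W$.
\item\label{route.3} No variable vanishes identically on $\mathcal{X}_W$, nor on
any $\mathcal{X}^{\xi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
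Clearly, $\mathcal{X}_W$ contains $\mathcal{X}_{W'}$ and $\mathcal{X}^{\xi}$. Given
a path from $v$ to $v'$ and $\gamma\in K$, add $\gamma$ to the variables of its
forward edges and subtract $\gamma$ from those of its backward edges. This
increases $E_v$ by $\gamma$, decreases $E_{v'}$ by $\gamma$ and changes no other
member of $\Psi$.

Take a point of $\mathcal{X}_W$ and choose in each grid $\Gamma_Q$ a $W'$-free vertex
$v_Q$. It is also $W$-free. Using paths without variables in $W$, we can move the
value of $E_v$ from every other $W$-free vertex $v$ of $\Gamma_Q$ to $v_Q$. The
resulting point has the same $W$-coordinates, and all members of $\Psi$ vanish at
it, except possibly the $E_{v_Q}$. This proves claim~\eqref{route.1}.

For claim~\eqref{route.2}, note that at most $t$ shares lie in $W$, and at most $2t$
shares occur in the summands attached to diagonal vertices that are not $W$-free.
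So every $X_i$ has a share of neither kind. Changing such shares keeps a point
inside $\mathcal{X}_W$ and preserves its $W$-coordinates. We may thus arrange that
the shares of $X_i$ sum to $\xi_i$ for all $i$. Now proceed as in the previous
paragraph. At the end, \eqref{eqsum} gives $E_{v_Q}=-Q(\xi)=0$.

On $\mathcal{X}_W$ the shares and $\theta$ are unconstrained, and
$\omega=\theta^{\nu}-1$. Each edge lies on a cycle of length four, and the above
operation along a cycle changes no member of $\Psi$. This proves
claim~\eqref{route.3} for $\mathcal{X}_W$. The statement for $\mathcal{X}^{\xi}$
follows from claim~\eqref{route.2} applied to one-element sets.
\end{proof}

\subsection{Null polynomials}\label{s3.3}

Set $\Lambda:=\mathbb{Z}[Y^{\pm1}]$. Suppose that $f\in\Lambda$ involves only
variables from a small set $W$, and let $\mu$ be a monomial in $W$ such that $\mu f$
is a polynomial. We say that $f$ is {\em null} if $\mu f$ vanishes on
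$\mathcal{X}_W$.

As $K$ is infinite, this means that substituting the standard parametrization into
$\mu f$ gives the zero polynomial over $\mathbb{F}$. Hence the notion does not
depend on $K$. It does not depend on $\mu$ by
Lemma~\ref{route}\eqref{route.3}, since a polynomial ring is a domain. It does not
depend on $W$ by Lemma~\ref{route}\eqref{route.1}, since any admissible $W$
contains the set of variables occurring in $f$.

\begin{proposition}\label{null}
\begin{enumerate}[$($a$)$]
\item\label{null.1} For small $W$, the null elements of $\mathbb{Z}[W^{\pm1}]$ form a
proper ideal.
\item\label{null.2} Every member of $\Psi$ involves at most six variables and is null.
\item\label{null.3} Suppose that $\Phi$ has a solution in $K$, and let
$\mathcal{F}\subset\Lambda$ be a finite set of elements, each involving at most $t$
variables. Then there is a ring homomorphism $\Lambda\to K$ which annihilates
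exactly the null members of $\mathcal{F}$.
\item\label{null.4} For fixed $\mathbb{F}$, $t$ and $\nu$, and for $f$ with bounded
exponents and coefficients, one can decide whether $f$ is null in time polynomial
in the size of $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim~\eqref{null.1} holds because we may use the same non-empty set
$\mathcal{X}_W$ for all elements of $\mathbb{Z}[W^{\pm1}]$. The polynomial $E_*$
vanishes on every $\mathcal{X}_W$. The set $W$ of variables of $E_v$ consists of the
variables of the edges at $v$ and at most two shares. Thus $v$ is not $W$-free, and
claim~\eqref{null.2} follows.

Let $\xi$ be a solution of $\Phi$ in $K$. Clearing denominators, we may assume that
$\mathcal{F}$ consists of polynomials. By Lemma~\ref{route}\eqref{route.2}, a member of
$\mathcal{F}$ vanishes on $\mathcal{X}^{\xi}$ if and only if it is null. Pull back
all variables and all non-null members of $\mathcal{F}$ to the affine space
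parametrizing $\mathcal{X}^{\xi}$. We get finitely many non-zero polynomials over an
infinite field, so there is a point at which none of them vanishes. Evaluation at
the corresponding point of $\mathcal{X}^{\xi}$ proves claim~\eqref{null.3}.

Finally, the standard parametrization can be computed in polynomial time and has
bounded degree. Substituting it into a polynomial of bounded size and expanding
proves claim~\eqref{null.4}.
\end{proof}

\section{The table of a system of equations}\label{s4}

\subsection{Definition of the table}\label{s4.1}

Fix a prime field $\mathbb{F}$ and an integer $D\geq1$, and put
\begin{displaymath}
r:=D+1,\quad \nu:=r!,\quad s:=2\nu+4r^2+25,\quad \ell:=(r+1)s,\quad t:=6\ell.
\end{displaymath}
Given $\Phi$, form $Y$, $\Psi$ and $\Lambda$ as in Section~\ref{s3} for these values
of $t$ and $\nu$.

Let $G$ be the group of all transformations $x\mapsto\mu x+f$ of $\Lambda$, where
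$\mu$ is a Laurent monomial and $f\in\Lambda$. Let $\tau\in G$ be the translation
$x\mapsto x+1$, and identify $y\in Y$ with $x\mapsto yx$. The set
$\Sigma:=\{\tau^{\pm1}\}\cup\{y^{\pm1}:y\in Y\}$ generates $G$. Denote by $G_i$ the
set of products of at most $i$ elements of $\Sigma$, and put
$\Omega_i:=\{g(0):g\in G_i\}$. An element of $G_i$ or of $\Omega_i$ involves at most
$i$ variables.

For $x,x'\in\Omega_{2\ell}$ write $x\sim x'$ if $x-x'$ is null. Any three elements of
$\Omega_{2\ell}$ together involve at most $t$ variables, so $\sim$ is an equivalence
relation by Proposition~\ref{null}\eqref{null.1}. Let $C$ be the set of its classes
$[x]$ and consider the table
\begin{equation}\label{eqtable}
\Omega_{\ell}\times G_{\ell}\to C,\qquad (x,g)\mapsto[g(x)].
\end{equation}
Deleting repeated rows and columns from it, we obtain a table $T_{\Phi}$. The deletion
does not affect the rank of any evaluation. A unit of $\Lambda$ is never null, so
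the symbols $c_0:=[0]$ and $c_1:=[1]$ are different, and $[g(0)]\neq[g(1)]$ for all
$g\in G_{\ell}$. Hence $T_{\Phi}$ is reduced.

\begin{proposition}\label{complete}
For fixed $\mathbb{F}$ and $D$, the table $T_{\Phi}$ can be computed from $\Phi$ in
polynomial time. If $\Phi$ has a solution in an infinite field
$K\supseteq\mathbb{F}$, then $T_{\Phi}$ has an affine realization over $K$.
\end{proposition}

\begin{proof}
We have $|G_{2\ell}|\leq(2|Y|+3)^{2\ell}$, and the exponents and coefficients of
elements of $\Omega_{2\ell}$ are at most $2\ell$ in absolute value. So the first
statement follows from Proposition~\ref{null}\eqref{null.4}. For the second one,
apply Proposition~\ref{null}\eqref{null.3} to all differences of elements of
$\Omega_{2\ell}$, and call the resulting homomorphism $\varepsilon$. Then
$\iota([x]):=\varepsilon(x)$ is well defined and injective, and
$\iota([\mu x+f])=\varepsilon(\mu)\varepsilon(x)+\varepsilon(f)$.
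\end{proof}

\subsection{Evaluations of low rank}\label{s4.2}

The heart of the construction is the following converse to
Proposition~\ref{complete}.

\begin{theorem}\label{sound}
Let $\Bbbk$ be a field and $0\leq m\leq D$. Suppose that $\varphi\colon C\to\Bbbk$
satisfies $\varphi(c_0)\neq\varphi(c_1)$ and that $\varphi\circ T_{\Phi}$ has rank
at most $m+1$. Then $\delta_{\Bbbk}(\Phi)\leq m$.
\end{theorem}

We keep these hypotheses through the next three lemmas. The first of them is a flat
extension argument of the kind familiar for Hankel and moment matrices, compare
\cite{Fl,CF,GRT}.

\begin{lemma}\label{flat}
There are a $\Bbbk$-space $U$ with $\dim U\leq m+1$, a vector $u_0\in U$ and a
representation $w\mapsto\widehat{w}$ on $U$ of the free group on $\{\tau\}\cup Y$
such that:
\begin{enumerate}[$($a$)$]
\item\label{flat.1} $u_0$ generates $U$, is fixed by $\widehat{y}$ for all $y\in Y$,
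and is not fixed by $\widehat{\tau}$;
\item\label{flat.2} $\widehat{w}=1$ for every word $w$ of length at most $s$ whose
value in $G$ is the translation by an element of $\Psi\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i,j\leq\ell$ let $H_{i,j}$ be the matrix with entries $\varphi([g(x)])$, where
$g\in G_i$ and $x\in\Omega_j$. The ranks of the $r+1$ matrices
$H_{s,s},H_{2s,2s},\dots,H_{\ell,\ell}$ do not decrease and lie between $1$ and
$m+1\leq r$. Hence there is $i$ with $s\leq i\leq\ell-s$ such that $H_{i,i}$ and
$H_{i+s,i+s}$ have equal rank. Then $H_{i,i+s}$ has this rank too.

For $x\in\Omega_{i+s}$ let $u_x$ be the function $g\mapsto\varphi([g(x)])$ on $G_i$,
and let $U$ be the span of these functions. Thus $\dim U\leq m+1$. Comparing
$H_{i,i}$ with $H_{i,i+s}$, we see that the $u_x$ with $x\in\Omega_i$ already span
$U$. Comparing $H_{i,i+s}$ with $H_{i+s,i+s}$, we see that a relation
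$\sum_x\gamma_xu_x=0$ implies
\begin{displaymath}
\sum_x\gamma_x\varphi([h(x)])=0\qquad\text{for all }h\in G_{i+s}.
\end{displaymath}
Taking $h=g\sigma$ with $g\in G_i$ and $\sigma\in\Sigma$, we conclude that there is a
well-defined linear operator $\widehat{\sigma}$ on $U$ with
\begin{displaymath}
\widehat{\sigma}u_x=u_{\sigma(x)}\qquad\text{for all }x\in\Omega_{i+s-1}.
\end{displaymath}
Extend this notation multiplicatively to words over $\Sigma$. If $w$ has length at
most $s$, then $\widehat{w}u_x=u_{w(x)}$ for all $x\in\Omega_i$.

Suppose that the value of such a word $w$ is the translation by
$E\in\Psi\cup\{0\}$. For $x\in\Omega_i$ and for $g\in G_i$ with linear coefficient
$\mu$, we have $g(w(x))-g(x)=\mu E$. This element involves at most $\ell+6\leq t$
variables and is null by Proposition~\ref{null}\eqref{null.1},\eqref{null.2}. Hence
$u_{w(x)}=u_x$, and so $\widehat{w}=1$. The case $w=\sigma\sigma^{-1}$ shows that we
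have a representation of the free group, and claim~\eqref{flat.2} follows.

Each $x\in\Omega_i$ equals $w(0)$ for a word $w$ of length at most $i$, and then
$u_x=\widehat{w}u_0$. Further, $\widehat{y}u_0=u_0$ and $\widehat{\tau}u_0=u_1$. The
functions $u_0$ and $u_1$ differ at the identity of $G$, which completes the proof
of claim~\eqref{flat.1}.
\end{proof}

So far only short relations are known to hold on $U$. The bound on $\dim U$ supplies
the others.

\begin{lemma}\label{transl}
There is a homomorphism $f\mapsto\tau_f$ from the additive group of $\Lambda$ to
$\mathrm{GL}(U)$ such that $\tau_1=\widehat{\tau}$ and
$\widehat{y}\,\tau_f\,\widehat{y}^{-1}=\tau_{yf}$ for $y\in Y$, $f\in\Lambda$. Its
kernel is an ideal of $\Lambda$ containing $\Psi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flat}\eqref{flat.2}, the operators $\widehat{y}$, $y\in Y$, commute.
Hence $\widehat{\mu}$ and
$\tau_{\mu}:=\widehat{\mu}\,\widehat{\tau}\,\widehat{\mu}^{-1}$ are defined for every
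Laurent monomial $\mu$. Write $|\mu|$ for the sum of the absolute values of the
exponents of $\mu$, and let $L_j\subseteq\mathrm{End}(U)$ be the span of all
$\tau_{\mu}$ with $|\mu|\leq j$. As $\dim\mathrm{End}(U)\leq r^2$, we have
$L_j=L_{j+1}$ for some $j\leq r^2$. This $L_j$ is stable under conjugation by all
$\widehat{y}^{\pm1}$ and therefore contains every $\tau_{\mu}$.

For $|\mu|\leq r^2$ the commutator of $\tau$ and $\mu\tau\mu^{-1}$ is trivial in $G$
and has length at most $4r^2+4\leq s$. So $\widehat{\tau}$ commutes with $L_j$, and
hence with every $\tau_{\mu}$. Conjugating, we find that all $\tau_{\mu}$ commute with
each other. The Laurent monomials form a $\mathbb{Z}$-basis of $\Lambda$, so
$\mu\mapsto\tau_{\mu}$ extends to a homomorphism. It satisfies the stated conjugation
rule, which in turn shows that its kernel is an ideal.

If $E\in\Psi$ is the sum of the terms $\pm\mu$, then the product $w$ of the
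corresponding words $\mu\tau^{\pm1}\mu^{-1}$ is the translation by $E$, and
$\widehat{w}=\tau_E$. The length of $w$ is at most $25$ for $E=E_v$ and is $2\nu+5$
for $E=E_*$. Thus $\tau_E=1$ by Lemma~\ref{flat}\eqref{flat.2}.
\end{proof}

Let $\mathcal{A}\subseteq\mathrm{End}(U)$ be the commutative algebra spanned by the
$\tau_f$, and let $\mathfrak{m}$ be the span of the elements $\tau_f-1$. The identity
\begin{equation}\label{eqadd}
\tau_{f+f'}-1=(\tau_f-1)+(\tau_{f'}-1)+(\tau_f-1)(\tau_{f'}-1)
\end{equation}
shows that $\mathfrak{m}$ is an ideal of $\mathcal{A}$. The polynomial $E_*$ was
included in $\Psi$ for the sake of the next lemma.

\begin{lemma}\label{unip}
The ideal $\mathfrak{m}$ is nilpotent, and $0<\dim\mathfrak{m}\leq m$.
\end{lemma}

\begin{proof}
The operators $\widehat{y}$ normalize $\mathcal{A}$ and fix $u_0$. Hence
$\mathcal{A}u_0$ is a subrepresentation, and so $\mathcal{A}u_0=U$. As $\mathcal{A}$
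is commutative, an element of $\mathcal{A}$ which kills $u_0$ is zero. Therefore
$\dim\mathcal{A}=\dim U\leq m+1\leq r$.

It follows that there are at most $r$ algebra homomorphisms $\chi$ from $\mathcal{A}$
to an algebraic closure of $\Bbbk$. Conjugation by $\widehat{\theta}$ permutes them,
and its $\nu$-th power fixes all of them since $\nu=r!$. By Lemma~\ref{transl}, for
every $\chi$ and every $f\in\Lambda$ we get
\begin{displaymath}
\chi(\tau_{\omega f})=\chi(\tau_{(\theta^{\nu}-1)f})
=\chi(\tau_{\theta^{\nu}f})\chi(\tau_f)^{-1}=1.
\end{displaymath}
But $\omega$ is a unit of $\Lambda$, so every $\chi$ vanishes on $\mathfrak{m}$. Thus
$\mathfrak{m}$ is nilpotent and, in particular, is a proper ideal. It is non-zero
because $\widehat{\tau}\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}]
By Lemma~\ref{unip}, the space $\mathfrak{m}/\mathfrak{m}^2$ is non-zero and has
dimension at most $m$. Conjugation by the commuting operators $\widehat{y}$ makes it a
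module over $\Bbbk[Y^{\pm1}]$. Define
\begin{displaymath}
\pi\colon\Lambda\to\mathfrak{m}/\mathfrak{m}^2,\qquad
\pi(f):=\tau_f-1+\mathfrak{m}^2.
\end{displaymath}
This map is additive by \eqref{eqadd} and satisfies $\pi(yf)=y\cdot\pi(f)$ by
Lemma~\ref{transl}. Hence $\pi(f)=f\cdot\pi(1)$ for all $f$. The image of $\pi$ spans
$\mathfrak{m}/\mathfrak{m}^2$, so this module is isomorphic to $\Bbbk[Y^{\pm1}]/J$,
where $J$ is the annihilator of $\pi(1)$. The ideal $J$ contains $\Psi$, as $\tau_E=1$
for $E\in\Psi$.

Choose a maximal ideal containing $J$. Its residue field has degree at most $m$ over
$\Bbbk$, and the images of the variables form a solution of $\Psi$ in this field. By
\eqref{eqsum}, the system $\Phi$ is solvable there as well.
\end{proof}

\subsection{Effective dimension and degrees of solutions}\label{s4.3}

Putting the pieces together, we arrive at our main result.

\begin{theorem}\label{main}
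Fix a prime field $\mathbb{F}$ and an integer $D\geq1$. From a finite system $\Phi$
of integer polynomial equations one can compute, in polynomial time, a reduced table
$T$ such that, for every infinite field $\Bbbk\supseteq\mathbb{F}$ and every $m$ with
$0\leq m\leq D$, the following conditions are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{main.1} $\delta_{\Bbbk}(\Phi)\leq m$;
\item\label{main.2} $\ed_{\Bbbk}(N(T))\leq m+3$;
\item\label{main.3} $\ed_{\Bbbk}(N'(T))\leq 2m+4$;
\item\label{main.4} $\ed_{\Bbbk}(B(T))\leq m+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $T=T_{\Phi}$. By \eqref{eqN}, both \eqref{main.2} and \eqref{main.3} say that
$\rk_{\Bbbk}(T)\leq m+1$. Condition~\eqref{main.1} implies the other three by
Propositions~\ref{complete} and~\ref{upper}. Conversely, each of the other three
provides a map $\varphi$ as in Theorem~\ref{sound}. For \eqref{main.2} and
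\eqref{main.3} this follows from the definition of $\rk_{\Bbbk}(T)$, and for
\eqref{main.4} from Proposition~\ref{lower}.
\end{proof}

\section{Algorithmic consequences}\label{s5}

\subsection{NP-hardness with an arbitrary gap}\label{s5.1}

The case $\Bbbk=\mathbb{C}$ of claim~\eqref{gap.1} below proves the conjecture from
\cite{MS2}.

\begin{corollary}\label{gap}
Let $\Bbbk$ be an infinite field and let $d\geq6$ be fixed. It is NP-hard to
distinguish effective dimension greater than $d$ over $\Bbbk$ from
\begin{enumerate}[$($a$)$]
\item\label{gap.1} effective dimension $4$, for $3$-nilpotent semigroups;
\item effective dimension $6$, for commutative $3$-nilpotent semigroups;
\item effective dimension $3$, for bands.
\end{enumerate}
In particular, in each of these classes it is NP-hard to approximate $\ed_{\Bbbk}$
within any constant factor.
\end{corollary}

\begin{proof}
Encode an instance of $3$-SAT by the system $\Phi$ consisting of $X_i^2-X_i$ for each
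variable and, for each clause, the product of the factors $1-X_i$ over its positive
literals and $X_i$ over its negative literals. Then $\delta_{\Bbbk}(\Phi)=1$ if the
instance is satisfiable, and $\delta_{\Bbbk}(\Phi)=\infty$ otherwise. Apply
Theorem~\ref{main} with $D=d$ and $m=0,1,d$, noting that $\ed_{\Bbbk}(N'(T))$ is even
by \eqref{eqN}.
\end{proof}

\subsection{Hilbert's tenth problem}\label{s5.2}

Denote by $\mathrm{H}(\Bbbk)$ the problem of deciding whether a finite system of
integer polynomial equations has a solution in $\Bbbk$.

\begin{theorem}\label{h10}
Let $\Bbbk$ be an infinite field. The problem of deciding whether
$\ed_{\Bbbk}(S)\leq d$ is equivalent to $\mathrm{H}(\Bbbk)$ under polynomial time
many-one reductions in each of the following cases:
\begin{enumerate}[$($a$)$]
\item $S$ is $3$-nilpotent and $d\geq4$ is fixed;
\item $S$ is commutative and $3$-nilpotent, and $d\geq6$ is fixed;
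\item $S$ is a band and $d\geq3$ is fixed.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $S$, the condition $\ed_{\Bbbk}(S)\leq d$ is equivalent to the solvability of
\begin{displaymath}
R_xR_y=R_{xy}\quad(x,y\in S),\qquad
\mathrm{tr}\big(Z_{x,y}(R_x-R_y)\big)=1\quad(x\neq y)
\end{displaymath}
in $d\times d$ matrices $R_x$ and $Z_{x,y}$. This reduces all three problems to
$\mathrm{H}(\Bbbk)$. Theorem~\ref{main} with $D=m=1$ gives the converse reductions for
$d=4$, $6$ and $3$, respectively. It remains to raise effective dimension by exactly
one inside each class.

Let $S$ be $3$-nilpotent with $S^2\neq\{0\}$. Add two elements $z$ and $z'$ with
$zz=z'$, all other new products being zero. This preserves $3$-nilpotency and
commutativity. Each matrix in Proposition~\ref{nil} acquires a non-zero $1\times1$
block, so the effective dimension grows by one.

The band $B(T)$ is not a monoid, so no element of it acts as the identity matrix in an
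effective representation. Adjoining an identity thus does not change its effective
dimension. If $S$ is a monoid with identity $e$, then adjoining a new identity raises
the effective dimension by one. Indeed, one extra coordinate suffices. Conversely, in
an effective representation of the larger monoid the image of $e$ is a proper subspace
on which $S$ acts effectively.
\end{proof}

For $\Bbbk=\mathbb{R}$ this says that the three problems are complete for the
existential theory of the reals. For $\Bbbk=\mathbb{Q}$ we can invoke
\cite[Theorem~1.1]{OAI}, which states that no algorithm decides whether a polynomial
in $\mathbb{Z}[X_1,\dots,X_n]$, with $n$ part of the input, has a zero in
$\mathbb{Q}^n$.

\begin{corollary}\label{corQ}
The function $\ed_{\mathbb{Q}}$ is computable if and only if $\mathrm{H}(\mathbb{Q})$
is decidable. Hence, by the theorem just quoted, it is not computable; moreover, no
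algorithm decides whether a finite band embeds into the $3\times3$ rational matrices,
or whether a finite $3$-nilpotent semigroup embeds into the $4\times4$ rational
matrices.
\end{corollary}

\begin{proof}
The first reduction in the proof of Theorem~\ref{h10} works for all $S$ and $d$. So an
algorithm for $\mathrm{H}(\mathbb{Q})$ would compute $\ed_{\mathbb{Q}}(S)$ by trying
$d=1,2,\dots$ in turn. The remaining assertions follow from Theorem~\ref{h10}.
\end{proof}

\subsection{Dimension two}\label{s5.3}

Over $\mathbb{C}$, the number $3$ in Corollary~\ref{gap} and Theorem~\ref{h10} cannot
be lowered for any class of semigroups, unless $\mathrm{P}=\mathrm{NP}$.

\begin{proposition}\label{two}
One can decide in polynomial time whether $\ed_{\mathbb{C}}(S)\leq2$.
\end{proposition}

\begin{proof}
Let $S^1$ be $S$ with a new identity adjoined. By \cite{FR}, the radical of a finite
dimensional $\mathbb{Q}$-algebra given by structure constants, and the simple factors
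of its semisimple quotient, can be computed in polynomial time. Do this for
$\mathbb{Q}S^1$. Every irreducible complex representation of dimension $n$ comes from
an embedding into $n\times n$ matrices of a factor having dimension $n^2$ over its
center, and every factor arises in this way. So an effective irreducible
representation of dimension two exists if and only if $S$ maps injectively to a
factor with $n=2$.

A factor with $n=1$ is a cyclotomic field, generated by the non-zero images of elements
of $S^1$. These form a cyclic group of order at most $|S|+1$. Hence we can list all
homomorphisms from $S$ to $(\mathbb{C},\cdot)$. A reducible representation of dimension
two is triangular, with two such homomorphisms $\chi,\psi$ on the diagonal and a corner
entry $c$ satisfying $c(xy)=\chi(x)c(y)+c(x)\psi(y)$. For each pair $\chi,\psi$, compute
a basis of the space of such $c$ by linear algebra over a cyclotomic field of degree at
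most $(|S|+1)^2$. A generic $c$ gives an effective representation if and only if every
two elements of $S$ are separated by $\chi$, by $\psi$ or by a basis element.
\end{proof}

\subsection{Finite fields}\label{s5.4}

Over a finite field only finitely many semigroups have a given effective dimension, so
the results above have no literal analogue. Nevertheless, hardness persists. We use the
theorem of Zuckerman \cite{Zu} that, for every $\epsilon>0$, it is NP-hard to
approximate the chromatic number of an $n$-vertex graph within a factor
$n^{1-\epsilon}$.

\begin{theorem}\label{finite}
For every field $\Bbbk$, computing $\ed_{\Bbbk}(S)$ is NP-hard.
\end{theorem}

By Corollary~\ref{gap} we may assume that $\Bbbk$ has $q<\infty$ elements. Take a graph
with vertex set $A$, edge set $P$ and chromatic number $\kappa$, where $|P|\geq2$. Let
$w$ be the least integer with $q^w>|A|^2|P|^2$, and let $C$ be a set of $q^w$ symbols.
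Choose a table $T\colon P\times A\to C$ whose entries are pairwise different, except that
$T(p,a)=T(p,a')$ when $p=\{a,a'\}$. Let $P$ act on $Z:=A\cup C$ as in
Subsection~\ref{s2.3}, and let $P^1$ be the monoid obtained by adding the identity map
$e$. Denote by $\lambda$ the least dimension of a $P^1$-module $U$ over $\Bbbk$ admitting
an injective equivariant map $Z\to U\setminus\{0\}$. Clearly, $\lambda\leq|Z|$.

\begin{lemma}\label{colour}
We have $\kappa\leq q^{\lambda-w}\leq q^3\kappa$.
\end{lemma}

\begin{proof}
Suppose that $Z\subseteq U$. Since $pp'=p'$, all $p\in P$ act as projections onto one
subspace $U_0$. It contains $C$, so $\dim U_0\geq w$. If $p=\{a,a'\}$ and
$a-a'\in U_0$, then $a-a'=p(a-a')=0$, which is impossible. So $A\to U/U_0$ is a proper
coloring, and the first inequality follows.

For the second one, put $j:=\lceil\log_q\kappa\rceil$ and take a proper coloring
$a\mapsto y_a\in\Bbbk^j$. Choose vectors $z_a$, $a\in A$, and $\gamma_p$, $p\in P$, in
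$\Bbbk^w$ independently and uniformly at random. For $p=\{a,a'\}$ fix a linear form
$\eta_p$ on $\Bbbk^j$ with $\eta_p(y_{a'}-y_a)=1$, and let $p$ act on
$U:=\Bbbk\oplus\Bbbk\oplus\Bbbk^j\oplus\Bbbk^w$ by
\begin{displaymath}
p(\alpha,\beta,y,z):=\big(\alpha,\,0,\,0,\,z+\beta\gamma_p+\eta_p(y)(z_a-z_{a'})\big).
\end{displaymath}
These maps satisfy $pp'=p'$. Send $b\in A$ to $\overline{b}:=(1,1,y_b,z_b)$. Then
$p\overline{a}=p\overline{a'}$ for $p=\{a,a'\}$.

If $T(p,b)\neq T(p',b')$, then the last component of $p\overline{b}-p'\overline{b'}$ is
uniformly distributed. Indeed, for $p\neq p'$ it contains $\gamma_p$ with coefficient
$1$. For $p=p'$ one of $b,b'$ is not an end of $p$, and its $z$-vector occurs with
coefficient $\pm1$. By the choice of $w$, for some outcome none of these differences
vanishes. Then $T(p,b)\mapsto p\overline{b}$ extends to a bijection from $C$ onto
$\{(1,0,0,z):z\in\Bbbk^w\}$. The vectors $\overline{b}$ lie outside this set, and they are
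pairwise different because the columns of $T$ are. Hence $\lambda\leq w+j+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Put $L:=|Z|$. Let $S$ consist of $0$, the elements of $P^1$, the pairs $(z,i)$ and the
matrix units $\varepsilon_{ij}$, where $z\in Z$ and $1\leq i,j\leq L$. The non-zero
products are those inside $P^1$ together with
\begin{displaymath}
p\,(z,i)=(p(z),i)\quad(p\in P^1),\qquad (z,i)\,\varepsilon_{ij}=(z,j),\qquad
\varepsilon_{ij}\varepsilon_{jk}=\varepsilon_{ik}.
\end{displaymath}
Let $U\supseteq Z$ be a module of dimension $\lambda$ as above. These products are
realized by pairwise different operators on $U\oplus\Bbbk^L$: the monoid $P^1$ acts on
the first summand, the matrix units act on the second, and $(z,i)$ sends the $i$-th basis
vector of $\Bbbk^L$ to $z$ and kills $U$ and the other basis vectors. So $S$ is a
semigroup and $\ed_{\Bbbk}(S)\leq L+\lambda$.

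Conversely, let $V$ be an effective $S$-module. As in Proposition~\ref{nil}, we may
assume that $0$ acts as zero. The idempotents $e,\varepsilon_{11},\dots,\varepsilon_{LL}$
are orthogonal, and the $\varepsilon_{ii}$ have a common rank $h\geq1$. Thus
$\dim V\geq Lh+\dim eV$. If $h\geq2$, then $\dim V\geq2L\geq L+\lambda$. If $h=1$, let $v$
span $\varepsilon_{11}V$. The operator $(z,1)=(z,1)\varepsilon_{11}$ is determined by its
value on $v$. Hence $z\mapsto(z,1)v$ is an injective equivariant map from $Z$ to
$eV\setminus\{0\}$, and $\dim eV\geq\lambda$.

We have shown that $\ed_{\Bbbk}(S)=L+\lambda$. The semigroup $S$ is computable from the
graph in polynomial time, and by Lemma~\ref{colour} its effective dimension determines
$\kappa$ up to the constant factor $q^3$. The theorem now follows from \cite{Zu}.
\end{proof}

\end{document}
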